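\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\z}{\mathbb Z}
\newcommand{\n}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\gsup}{\mathrel{\overline{\succ}}}
\newcommand{\ginf}{\mathrel{\underline{\succ}}}

\begin{document}

\title[Measures and subsystems of linear complexity subshifts]{Ergodic measures and recurrent subsystems of subshifts with linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dykstra, Ormes and Pavlov \cite{DOP} bounded the complexity of a recurrent subshift from below in terms of its minimal subsystems. We extend their bounds so that all ergodic measures and all infinite recurrent subsystems are counted, and we show that the new bounds are optimal for every value of these counts. The main step is a bound on the number of generic measures, which strengthens results of Boshernitzan \cite{B}, Cyr and Kra \cite{CK}, and Damron and Fickenscher \cite{DF}.
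\end{abstract}

\maketitle

\section{Introduction}

A subshift is a nonempty closed shift-invariant set $X\subseteq\mathcal A^{\z}$, where $\mathcal A$ is a finite alphabet. Its complexity function $c_X(n)$ counts the $n$-letter words occurring in its points. We call $X$ \emph{recurrent} if it is the orbit closure of a recurrent point. (Definitions are collected in Section~\ref{prelim}.) Both subsystems and invariant measures force $c_X(n)$ to grow, and we ask how much growth they force together.

Suppose that $X$ is recurrent and has $j\geq2$ minimal subsystems, $i$ of which are infinite. The main theorem of Dykstra, Ormes and Pavlov \cite{DOP} gives the sharp bounds
\begin{equation}\label{DOPbound}
\liminf_{n\to\infty}\,(c_X(n)-(j+i)n)=\infty,\qquad
\limsup_{n\to\infty}\,(c_X(n)-(j+i+1)n)=\infty .
\end{equation}
In Section~\ref{recurrent} we show that $j$ can be replaced by the number of ergodic measures, and $i$ by the number of proper infinite recurrent subsystems. We also treat the case $j=1$.

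\begin{theorem}\label{main}
Let $X$ be an infinite recurrent subshift with $j$ minimal subsystems, $g$ ergodic measures, and $s$ proper infinite recurrent subsystems. If $g$ or $s$ is infinite, then $c_X(n)/n\to\infty$. Otherwise:
\begin{enumerate}
\item $\liminf_{n\to\infty}(c_X(n)-(g+s)n)=\infty$, unless $X$ is minimal and $g=1$;
\item $\limsup_{n\to\infty}c_X(n)/n\geq g+s+1$ if $g\geq2$;
\item $\limsup_{n\to\infty}(c_X(n)-(g+s+1)n)=\infty$ if $j\geq2$ or $g\geq s+3$;
\item $\limsup_{n\to\infty}(c_X(n)-(s+1.5)n)=\infty$ if $g=1$ and $X$ is not minimal.
\end{enumerate}
\end{theorem}

Since $g\geq j$ and $s\geq i$, parts (1) and (3) contain \eqref{DOPbound}. Each further ergodic measure, and each proper recurrent subsystem which is not minimal, raises both slopes by one. Part (4) extends the bound $1.5n$ of Ormes and Pavlov \cite{OP} and the bound $2.5n$ of \cite{DOP}. The exception in (1) is needed for Sturmian subshifts. The next result shows that all four bounds are sharp, and that the hypothesis in (3) cannot be relaxed for any triple $(j,g,s)$.

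\begin{theorem}\label{sharp}
Let $1\leq j\leq g$ and $s\geq0$, and let $h:\n\to\n$ be nondecreasing and unbounded. There is a non-minimal recurrent subshift $X$, with parameters $j,g,s$ as in Theorem~\ref{main}, such that:
\begin{enumerate}
\item $c_X(n)\leq(g+s)n+h(n)$ for infinitely many $n$;
\item $c_X(n)\leq(g+s+1)n+h(n)$ for all large $n$;
\item $c_X(n)-(g+s+1)n\to-\infty$ if $j=1$ and $g\leq s+2$;
\item $c_X(n)\leq(s+1.5)n+h(n)$ for all large $n$ if $g=1$.
\end{enumerate}
If $j=1$, $s=0$ and $g\geq2$, then $X$ can instead be chosen minimal.
\end{theorem}

In Section~\ref{general} we drop the assumption of recurrence.

\begin{theorem}\label{transitive}
Let $X$ be a transitive subshift with $g$ ergodic measures and $r$ infinite recurrent subsystems, proper or not. If $g$ or $r$ is infinite, then $c_X(n)/n\to\infty$. Otherwise
\[\liminf_{n\to\infty}\,(c_X(n)-(g+r-1)n)>-\infty .\]
\end{theorem}

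Bell \cite{Bell} showed that if a right-infinite word has complexity $p(n)\leq Cn$, then its language contains at most $\limsup(p(n+1)-p(n))+\lceil C\rceil!^2$ languages of recurrent infinite words. Theorem~\ref{transitive} lowers this to the optimal bound $1+\liminf p(n)/n$ (Corollary~\ref{bell}).

These results rest on a theorem about generic measures, so we recall what was known about them. Let $k\geq3$ be an integer. Boshernitzan \cite{B} proved that a minimal subshift with $\limsup c_X(n)/n<k$ has at most $k-2$ ergodic measures. Cyr and Kra \cite{CK} showed that this is optimal, and extended it to nonatomic generic measures under a weaker hypothesis than minimality. For recurrent $X$, the same bound is proved in \cite{DOP} for nonatomic generic measures, and for all measures only when $k=3$. At the critical slope, Damron and Fickenscher \cite{DF} proved that a minimal subshift has at most $k-2$ ergodic measures if $k\geq4$ and $c_X(n)-kn$ is eventually constant. In Section~\ref{measures} we prove the following.

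\begin{theorem}\label{generic}
Let $g\geq2$, and let $X$ be a recurrent subshift with at least $g$ generic measures. Then:
\begin{enumerate}
\item $\liminf_{n\to\infty}(c_X(n)-gn)=\infty$;
\item $\limsup_{n\to\infty}c_X(n)/n\geq g+1$;
\item $\limsup_{n\to\infty}(c_X(n)-(g+1)n)=\infty$ if $g\geq3$, or if $g=2$ and $X$ contains two periodic orbits.
\end{enumerate}
\end{theorem}

By (2), a recurrent subshift with $\limsup c_X(n)/n<k$ has at most $k-2$ generic measures, atomic or not. By (3), when $k\geq4$ it suffices that $c_X(n)-kn$ be bounded above. To our knowledge this is new even for ergodic measures on minimal subshifts. It fails for $k=3$ by Theorem~\ref{sharp}; see \cite{CaK} for an earlier example at slope $3$. Part (1) improves the bound $\liminf(c_X(n)-gn)>-\infty$ of \cite{B,DOP} in the recurrent case.

One might hope to merge Theorems~\ref{main} and~\ref{generic} by letting $g$ count generic measures in Theorem~\ref{main}. This is not possible.

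\begin{proposition}\label{counter}
There is a recurrent subshift $X$ with at least three generic measures and at least two proper infinite recurrent subsystems for which $\liminf_{n\to\infty}c_X(n)/n\leq4.5$.
\end{proposition}

\section{Preliminaries}\label{prelim}

\subsection{Subshifts}
We write $\sigma$ for the shift and $x[a,b)=x_a\cdots x_{b-1}$. The set of $n$-letter words of $X$ is $\cL_n(X)$, and $\cL(X)=\bigcup_n\cL_n(X)$. A \emph{subsystem} of $X$ is a subshift contained in $X$. A subshift is \emph{transitive} if it has a dense orbit, and \emph{minimal} if all its orbits are dense. A point is \emph{recurrent} if each of its subwords occurs in it at least twice.

A subshift $X$ is recurrent exactly when for all $u,v\in\cL(X)$ some word $uwv$ lies in $\cL(X)$. Minimal subshifts, supports of ergodic measures, and factors of recurrent subshifts are recurrent. A finite recurrent subshift is a periodic orbit. If a recurrent subshift lies in a finite union of subshifts, then it lies in one of them.

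All measures are shift-invariant Borel probability measures. A point $x$ is \emph{generic} for $\mu$ if $\frac1N\sum_{t<N}\delta_{\sigma^tx}\to\mu$ weakly, and $\mu$ is a \emph{generic measure} of $X$ if some point of $X$ is generic for it. Ergodic measures are generic.

\subsection{Rauzy graphs}
The \emph{Rauzy graph} $G_n$ of $X$ has vertex set $\cL_n(X)$. Each word of $\cL_{n+1}(X)$ is an edge from its $n$-letter prefix to its $n$-letter suffix. The length of a path is its number of edges, and a path of length $L$ spells a word of length $n+L$. A point $x$ traces the path whose vertex at time $t$ is $x[t,t+n)$. By a \emph{cycle} we always mean a simple directed cycle.

The \emph{excess} of a graph is its number of edges minus its number of vertices. The excess of $G_n$ is
\begin{equation}\label{excess}
\Delta(n):=c_X(n+1)-c_X(n)=\sum_{w\in\cL_n(X)}(\operatorname{outdeg}(w)-1).
\end{equation}
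If $X$ is recurrent, then $G_n$ is strongly connected.

\subsection{Bounds on the complexity function}
As in \cite{DOP}, we write $c_X(n)\gsup\phi(n)$ if $\limsup(c_X(n)-\phi(n))=\infty$, and $c_X(n)\ginf\phi(n)$ if $\liminf(c_X(n)-\phi(n))=\infty$. We use two known results.

\begin{theorem}[\cite{MH}]\label{MH}
If $X$ is an infinite subshift, then $c_X$ is strictly increasing and $c_X(n)\geq n+1$ for all $n$.
\end{theorem}

\begin{theorem}[\cite{OP}]\label{OP}
If $X$ is recurrent and not minimal, then $c_X(n)\gsup1.5n$.
\end{theorem}

\section{Recurrent systems}\label{recurrent}

In this section we prove Theorems~\ref{main} and~\ref{sharp}, assuming Theorem~\ref{generic}. The proof of Theorem~\ref{generic} is deferred to Section~\ref{measures} and uses nothing from Sections~\ref{recurrent} and~\ref{general}.

\subsection{Reduction via factor maps}\label{reduction}
In \cite{DOP}, a factor map collapses each minimal subsystem to a fixed point. We apply this idea once for every recurrent subsystem. That each infinite recurrent subsystem in a chain contributes about $n$ new words was shown in \cite{Bell}.

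Let $X$ be any subshift. Let $Y_1,\dots,Y_m$ be distinct recurrent subsystems, indexed so that $Y_a\subseteq Y_k$ implies $a\leq k$, and let $I=\{k:Y_k\text{ is infinite}\}$. Let $\cM$ be a finite set of ergodic measures whose supports are in the list. We require that $\cM$ contain the measure of each periodic orbit in the list.

Put $U_k=Y_1\cup\dots\cup Y_k$ and $U_0=\varnothing$; note that $Y_k\not\subseteq U_{k-1}$. Consider the equivalence relation on $Y_1,\dots,Y_k$ generated by having nonempty intersection. The unions of its classes are pairwise disjoint subshifts, which we call the \emph{components} of $U_k$. Let $q_k$ be the number of components of $U_{k-1}$ which meet $Y_k$, and put
\[\gamma_k=q_k+\#\{\mu\in\cM:\operatorname{supp}\mu=Y_k\}.\]
If $Y_k$ is minimal, then it is contained in every subshift that it meets, so $q_k=0$. Passing from $U_{k-1}$ to $U_k$ changes the number of components by $1-q_k$. Hence, if $U_m$ has $b$ components,
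\begin{equation}\label{euler}
\sum_{k=1}^m(1-q_k)=b\qquad\text{and}\qquad\sum_{k\in I}\gamma_k=\#\cM+\#I-b .
\end{equation}

\begin{lemma}\label{factor}
Each $Y_k$ with $k\in I$ has an infinite factor $Z_k$ with at least $q_k$ fixed points and at least $\gamma_k$ ergodic measures, such that for some $R$ and all $n\geq R$,
\[c_{U_m}(n)\geq\sum_{k\in I}c_{Z_k}(n-R+1)-m^2 .\]
\end{lemma}

\begin{proof}
Take $R$ so large that the following hold for every $k$: distinct components of $U_{k-1}$ share no $R$-letter word; $Y_k$ shares no $R$-letter word with a component that it does not meet; and $\cL_R(Y_k)\not\subseteq\cL(U_{k-1})$. For each component $V$ of $U_{k-1}$ take a new symbol $a_V$, and define a factor map on $Y_k$ by
\[\pi_k(y)_t=\begin{cases}a_V&\text{if }y[t,t+R)\in\cL(V),\\ y[t,t+R)&\text{if }y[t,t+R)\notin\cL(U_{k-1}).\end{cases}\]
Let $Z_k=\pi_k(Y_k)$. If $q_k=0$, then $\pi_k$ is a conjugacy. Otherwise $Z_k$ contains $q_k$ fixed points $a_V^\infty$ and some other point; being recurrent, it is infinite.

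Let $\mu\in\cM$ have support $Y_k$. By ergodicity $\mu(U_{k-1})=0$, so the mass $\varepsilon_R$ which the image of $\mu$ gives to the new symbols tends to $0$ as $R\to\infty$. This image determines $\mu([w])$ to within $\varepsilon_R$ for every word $w$ with $|w|\leq R$. So for large $R$ the images of these measures are distinct from each other and from the point masses at the $a_V^\infty$. They are ergodic, which gives $\gamma_k$ ergodic measures.

Finally, a word of $\cL_{n-R+1}(Z_k)$ which is not a power of some $a_V$ is the image of a word of $\cL_n(Y_k)\setminus\cL(U_{k-1})$. As $k$ varies, these sets are disjoint subsets of $\cL_n(U_m)$.
\end{proof}

By Theorem~\ref{MH} when $\gamma_k\leq1$, and by Theorem~\ref{generic}(1) when $\gamma_k\geq2$,
\begin{equation}\label{each}
c_{Z_k}(n)\geq\gamma_kn-O(1)\qquad(k\in I).
\end{equation}
With \eqref{euler} and Lemma~\ref{factor}, this gives
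\begin{equation}\label{union}
c_{U_m}(n)\geq(\#\cM+\#I-b)n-O(1).
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
If $X$ belongs to the list, then $U_m=X$ and $b=1$. So \eqref{union} shows that $c_X(n)/n\to\infty$ when $g$ or $s$ is infinite.

Now let $g$ and $s$ be finite. List all recurrent subsystems, so that $Y_m=X$, and let $\cM$ consist of all ergodic measures. Then $\#I=s+1$ and $\sum_{k\in I}\gamma_k=g+s$. By Lemma~\ref{factor} and \eqref{each}, for each of (1)--(3) it suffices to improve \eqref{each} in the required way for a single $k$.

(1) If $\gamma_m\geq2$, then $c_{Z_m}(n)\ginf\gamma_mn$ by Theorem~\ref{generic}(1). Otherwise $X$ is not minimal, since the minimal case with $g=1$ is excluded. Then $q_m=\gamma_m=1$ and $Z_m$ is not minimal. The function $c_{Z_m}(n)-n$ is nondecreasing by Theorem~\ref{MH} and unbounded by Theorem~\ref{OP}, so it tends to infinity.

(2) If $g\geq2$, then $\sum_{k\in I}\gamma_k>\#I$, so some $\gamma_k\geq2$. Apply Theorem~\ref{generic}(2) to $Z_k$.

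(3) If $g\geq s+3$, then $\sum_{k\in I}\gamma_k>2\#I$, so some $\gamma_k\geq3$. If $j\geq2$, then at least two of the $q_k$ vanish, so \eqref{euler} forces some $q_k\geq2$; this $Z_k$ has two fixed points. In both cases Theorem~\ref{generic}(3) gives $c_{Z_k}(n)\gsup(\gamma_k+1)n$.

(4) Here $Z_m$ is not minimal. Apply Theorem~\ref{OP} to $Z_m$, and Theorem~\ref{MH} to the other $s$ factors. \qed

\subsection{Sharpness: proof of Theorem~\ref{sharp}}
Like the examples in \cite{CK,DOP,OP}, ours are built from long powers at widely separated scales. We introduce one scale at a time.

\subsubsection{Frames and moves}
A \emph{frame} $F$ is a finite directed multigraph with a nonempty word $u_v$ on each vertex $v$ and a nonempty word $t_e$ on each edge $e$. Let $|F|$ be the total length of these words. Given a vertex $y$ and a multiple $\ell$ of $|u_y|$, let $U$ be the power of $u_y$ of length $\ell$. There are two \emph{moves} with parameter $\ell$.
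\begin{itemize}
\item \emph{Joining} an edge $e$ which ends at $y$ to an edge $f$ which starts at $y$. Add an edge from the start of $e$ to the end of $f$, with word $t_eUt_f$. The edges $e$ and $f$ may each be kept or deleted.
\item \emph{Winding} a self-loop $e$ at $y$. Replace $u_y$ by $Ut_e$, delete $e$, and replace $t_f$ by $Ut_f$ for every other edge $f$ starting at $y$.
\end{itemize}

Let $F_0,F_1,\dots$ be frames, where $F_k$ has $m_k$ edges and arises from $F_{k-1}$ by a move with parameter $\ell_k$, and $\ell_1<\ell_2<\cdots$. Let $\cW_k$ be the set of subwords of the words
\[U_0t_{e_1}U_1\cdots t_{e_r}U_r\qquad(r\geq0),\]
where $e_1\cdots e_r$ is a path in $F_k$ through vertices $v_0,\dots,v_r$, and $U_i$ is a power of $u_{v_i}$ of length at least $\ell_{k+1}$. It is immediate from the definition of the moves that $\cW_k\subseteq\cW_{k-1}$.

Let $w_k(n)$ be the number of $n$-letter words in $\cW_k$. For an edge $e$ from $v$ to $v'$, put $S_e=u_v^\infty t_eu_{v'}^\infty$. If $n\leq\ell_{k+1}$, then each $n$-letter word of $\cW_k$ occurs in some $u_v^\infty$, or occurs in some $S_e$ overlapping $t_e$. There are at most $|u_v|$, respectively $n+|t_e|$, such words. So
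\begin{equation}\label{crude}
w_k(n)\leq m_kn+|F_k|\qquad(n\leq\ell_{k+1}).
\end{equation}

\begin{lemma}\label{moves}
Let $\ell_k\leq n\leq\ell_{k+1}$. According to the $k$th move, $w_k(n)-2|F_{k-1}|$ is at most
\begin{enumerate}
\item[(a)] $m_kn-\ell_k$ for a join which deletes nothing;
\item[(b)] $m_kn$ for a join of distinct edges which deletes one of them;
\item[(c)] $(m_k+\frac12)n$ for a join of an edge to itself which deletes it;
\item[(d)] $m_kn+\ell_k$ for any other move.
\end{enumerate}
Suppose that in $F_{k-2}$ the only edges at $y$ are $e:v\to y$ and $f:y\to v$, with $v\neq y$. Suppose that move $k-1$ joins $f$ to $e$ and deletes nothing, and that move $k$ winds the resulting self-loop. Then
\begin{enumerate}
\item[(e)] $w_k(n)\leq m_kn+\ell_k-\ell_{k-1}+|F_{k-2}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\ell_k$. For a join, consider the $n$-letter windows in the sequence of the new edge. At most $n-\ell$ of them overlap both $t_e$ and $t_f$. Those overlapping only $t_e$ are windows of $S_e$, so they need to be counted only if $e$ is deleted, and there are at most $\ell+|t_e|$ of them. The same holds for $f$. Windows overlapping neither occur in some $u_v^\infty$. Counting the vertices and the $m_k-1$ other edges as in \eqref{crude} gives (a), (b), and (d) for joins. In (c), the windows overlapping just one copy of $t_e$ give at most $\min(n,2\ell)+2|t_e|$ words, and $\min(n,2\ell)-\ell\leq n/2$.

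For a winding, the new word $u'=Ut_e$ at $y$ has length $\ell+|t_e|$. Since $U$ is a prefix of $u'$, a window in the sequence of an edge $f$ starting at $y$ needs to be counted only if it overlaps the old word $t_f$. This gives (d).

In (e), with the words of $F_{k-2}$, the new word at $y$ is $u'=Ut_fVt_e$, where $V$ is the power of $u_v$ of length $\ell_{k-1}$. The new sequences of $e$ and $f$ are
\[u_v^\infty\,V\,t_e(u')^\infty\qquad\text{and}\qquad(u')^\infty Ut_f\,V\,u_v^\infty .\]
In each of them, a window which occurs in neither $u_v^\infty$ nor $(u')^\infty$ must extend beyond the displayed $V$ on both sides. So $e$ and $f$ contribute at most $n-\ell_{k-1}$ words each, while $y$ contributes at most $\ell_k+\ell_{k-1}+|t_e|+|t_f|$.
\end{proof}

\subsubsection{The construction}
Let $F_0$ consist of $s+1$ cycles $P_1,\dots,P_{s+1}$, which share a vertex $0$ and are otherwise disjoint, with $g$ vertices in all. It has $\kappa=g+s$ edges. Give every vertex and edge its own letter, and write $v$ for the letter of the vertex $v$. Call $j$ of the vertices, including $0$, \emph{fixed}, and the others \emph{moving}. If $j=1$ and $g\leq s+2$, place at most one nonzero vertex on each $P_a$. Let $e_a$ denote the edge of $P_a$ which ends at $0$.

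To \emph{extend} an edge along a path, join it to the first edge of the path, join the result to the second edge, and so on. Each intermediate result is deleted when it is used. Other edges are kept unless stated otherwise. A \emph{round} consists of the following steps, for $a=1,\dots,s+1$ in order.
\begin{enumerate}
\item If $a\geq2$, extend $e_a$ once around $P_{a-1}$, deleting $e_a$ at the first join. The result is the new $e_a$.
\item For each moving vertex $y$ of $P_a$ in turn, extend the edge of $P_a$ starting at $y$ along the rest of $P_a$, and wind the resulting self-loop.
\item If $P_a$ has no moving vertex, extend $e_a$ once around $P_a$, deleting the old $e_a$ at the last join. The result is the new $e_a$.
\end{enumerate}
Each step returns the graph to its original shape. We perform infinitely many rounds. We choose each $\ell_k$ so large that
\[\ell_k\geq(k+3)|F_{k-1}|,\qquad h(\ell_k)\geq2|F_{k-1}|,\]
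and so that the letter $y$ always occupies more than two thirds of $u_y$.

Let $W_a(i)$ be the following word at the end of round $i$: the word of the last moving vertex treated on $P_a$, or the word of $e_a$ if $P_a$ has no moving vertex. Then $W_a(i+1)$ contains two disjoint copies of $W_a(i)$, and it contains every word carried by $P_a$ at the end of round $i$. By step (1), $W_a(i)$ contains $W_{a-1}(i)$. So the subwords of the words $W_a(i)$, $i\geq1$, form the language of a recurrent subshift $Y_a$, and
\[Y_1\subsetneq Y_2\subsetneq\dots\subsetneq Y_{s+1}=:X .\]
The inclusions are strict because $Y_{a-1}$ omits the edge letters of $P_a$. For each fixed vertex $v$ of $P_a$ we have $v^\infty\in Y_a$. In particular, $Y_a$ properly contains $\{0^\infty\}$, so it is infinite and not minimal. Since the words $W_{s+1}(i)$ are nested and the sets $\cW_k$ decrease, $\cL(X)\subseteq\cW_k$ for every $k$.

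\subsubsection{The complexity}
At the end of each round $m_k=\kappa$. So \eqref{crude} with $n=\ell_{k+1}$ gives (1), and also $\liminf c_X(n)/n\leq\kappa$.

We always have $m_k\leq\kappa+1$, and $m_k=\kappa$ after a move of type (c) or (d) in Lemma~\ref{moves}. So for $\ell_k\leq n\leq\ell_{k+1}$,
\[c_X(n)\leq(\kappa+1)n+2|F_{k-1}|\leq(\kappa+1)n+h(n),\]
which is (2). If $g=1$, then only types (b) and (c) occur, with $m_k=\kappa$, which gives (4). If $j=1$ and $g\leq s+2$, then every move is of type (a), or is of type (b), (c) or (e) with $m_k=\kappa$. Hence
\[(\kappa+1)n-c_X(n)\geq\min\bigl(\ell_k/2-2|F_{k-1}|,\ \ell_{k-1}-|F_{k-2}|\bigr)\to\infty,\]
which is (3).

\subsubsection{The parameters}
For each vertex $v$, the language of $X$ has arbitrarily long words in which the letter $v$ has frequency above $2/3$. So some measure on $X$, and hence some ergodic measure, gives $[v]$ mass at least $2/3$. Thus $X$ has at least $g$ ergodic measures and at least $s$ proper infinite recurrent subsystems. Since $\liminf c_X(n)/n\leq g+s$, Theorem~\ref{main} shows that both counts are exact.

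Every word of length $\ell_{k+1}$ in $X$ contains a power $u_v^b$ of a vertex word of $F_k$, where $b\to\infty$ uniformly as $k\to\infty$. If $v$ is fixed, this is a long run of the letter $v$. If $v$ is moving, then $u_v$ contains a run of $0$s whose length tends to infinity with $k$. So the minimal subsystems of $X$ are exactly the $j$ fixed points.

Finally, let $j=1$, $s=0$ and $g\geq2$, and declare all vertices to be moving, including $0$. The complexity estimates and the construction of $g$ ergodic measures are unchanged. After round $i+1$, every vertex word contains $W_1(i)$. Hence so does every sufficiently long word of $X$, and $X$ is minimal. As before, it has exactly $g$ ergodic measures. \qed

\section{General transitive systems}\label{general}

\begin{proof}[Proof of Theorem~\ref{transitive}]
Let $x$ have dense orbit in $X$. Choose a list and a set $\cM$ as in Section~\ref{reduction}. Take $R$ so that the $b$ components of $U_m$ share no $R$-letter words. For at most one component $V$ do we have $x[t,t+R)\in\cL(V)$ for all large $t$.

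Let $V$ be any other component, and let $n>R$. The point $x$ contains arbitrarily long words of $\cL(V)$. So there is $t$ such that the $R$-letter windows of $x$ at positions $t-n,\dots,t-1$ lie in $\cL(V)$, while the window at $t$ does not. Consider the words $x[t-i,t-i+n)$ with $1\leq i\leq n-R$. Each determines $V$, by its first $R$-letter window, and $i$, by its first $R$-letter window outside $\cL(V)$. None of them lies in $\cL(U_m)$. By \eqref{union},
\[c_X(n)\geq c_{U_m}(n)+(b-1)(n-R)\geq(\#\cM+\#I-1)n-O(1).\]
The list and $\cM$ can be chosen to include any finitely many recurrent subsystems and ergodic measures, and the theorem follows.
\end{proof}

The slope $g+r-1$ is attained in Theorem~\ref{sharp}, where $r=s+1$. The stronger conclusions of Theorem~\ref{main} need recurrence: the orbit closure of $0^\infty.1^\infty$ has $g=2$, $r=0$ and $c_X(n)=n+1$.

\begin{corollary}\label{bell}
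Let $y$ be a right-infinite word with complexity function $p(n)$. Then at most $1+\liminf p(n)/n$ recurrent subshifts have their language contained in that of $y$.
\end{corollary}

\begin{proof}
Let $a$ be a new letter, and let $X$ be the orbit closure of $a^\infty.y$. Then $c_X(n)=p(n)+n$. By Theorem~\ref{transitive}, $X$ has at most $g+r\leq2+\liminf p(n)/n$ recurrent subsystems, and one of them is $\{a^\infty\}$.
\end{proof}

Equality holds when $y$ has the language of an example from Theorem~\ref{sharp} with $j=g$.

\section{Generic measures}\label{measures}

\subsection{Proof of Theorem~\ref{generic}}
Attaching typical words to measures goes back to \cite{B} and is also used in \cite{CK}. Cyclic chains of loops appear in \cite{DF,DOP}, and our division into three cases is adapted from \cite{DOP}. The main new ingredients are the count in Proposition~\ref{count}, which allows loops that disappear at larger scales, and the overlap estimate in Lemma~\ref{overlap}.

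Let $x^1,\dots,x^g\in X$ be generic for distinct measures $\mu_1,\dots,\mu_g$. If $g=2$ and $X$ contains two periodic orbits, choose $x^1$ and $x^2$ to be periodic. Since $g\geq2$, the subshift $X$ is infinite. Write $c=c_X$ and $D(n)=c(n)-gn$.

There is a locally constant real function $f$ whose integrals $\alpha_i=\int f\,d\mu_i$ are distinct. Passing to a higher block presentation replaces $c(n)$ by a translate, so we may assume that $f$ depends on one letter. Let $\bar f(w)$ be the average of $f$ over the letters of $w$. The sum of $f$ over $x^i[0,T)$ is $\alpha_iT+o(T)$. Hence, for each fixed $M$,
\begin{equation}\label{avg}
\max\bigl\{|\bar f(w)-\alpha_i|:w\text{ occurs in }x^i[0,MT),\ |w|\geq T\bigr\}\to0\quad\text{as }T\to\infty .
\end{equation}
Let $\psi(T)$ be the greatest length of a word occurring in both $x^i[0,T)$ and $x^{i'}[0,T)$ for some $i\neq i'$. By \eqref{avg}, $\psi(T)=o(T)$.

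Fix a positive integer $K$, and call an $n$-letter word \emph{$i$-typical} if it occurs in $x^i[0,4Kn)$. Such words have average $\alpha_i+o(1)$ as $n\to\infty$.

\begin{lemma}\label{cycles}
If $n$ is large and $c(n)\leq Kn$, then $G_n$ contains disjoint cycles $C_1,\dots,C_g$ such that the vertices of $C_i$ are $i$-typical. Moreover, $\Delta(n)\geq g$.
\end{lemma}

\begin{proof}
The path of $x^i$ repeats a vertex by time $Kn$, which gives $C_i$. The cycles are disjoint by \eqref{avg}. By strong connectivity each has a vertex of out-degree at least two, so \eqref{excess} gives $\Delta(n)\geq g$.
\end{proof}

We can now see that (2) implies (1). Take $K=g+1$. For large $n$, either $D(n+1)\geq D(n)$ by Lemma~\ref{cycles}, or $D(n)>n$, in which case $D(n+1)>n-g$. Therefore $D(n)\geq\min(D(m),m-g)$ whenever $n\geq m$ and $m$ is large. If (2) holds, then $D$ is unbounded above, and so $D(n)\to\infty$.

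It remains to prove (2) and (3). These are trivial if $c(n)/n$ is unbounded, so from now on we fix $K$ with $c(n)\leq Kn$ for all $n$. Then $\Delta(n)\geq g$ for all large $n$, and $D$ is bounded below.

\subsubsection{Necklaces}
A \emph{model of level $n$} is either $G_n$, or a graph obtained from $G_n$ by identifying two vertices which have the same out-neighbours, together with their corresponding outgoing edges. Two such vertices differ only in their first letter. Points and words of $X$ trace paths in a model, and a finite path is \emph{admissible} if some word of $\cL(X)$ traces it.

A \emph{bead of type $i$} is a strongly connected subgraph of a model which has at least one edge, and each of whose vertices is the image of an $i$-typical word. Every word which maps to a vertex of such a bead has average $\alpha_i+o(1)$.

\begin{definition}
A \emph{necklace} is a model which consists of $b\leq g+1$ disjoint beads, with all $g$ types occurring, joined in a cyclic order by $b$ paths called \emph{links}. The links have positive length, and their interiors are disjoint from each other and from the beads. A necklace is \emph{simple} if $b=g$ and every bead is a cycle.
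\end{definition}

\begin{lemma}\label{recognize}
Suppose that a model contains $b\leq g+1$ disjoint beads, with all types occurring, and that its excess equals $b$ plus the sum of their excesses. Then it is a necklace with these beads.
\end{lemma}

\begin{proof}
Contract each bead to a vertex, removing its edges. The result is strongly connected and has excess zero, so it is a cycle.
\end{proof}

A \emph{visit} to a bead or cycle is a maximal subpath inside it of the path of some point of $X$. A visit may have length zero, and it is \emph{complete} if it is finite. By recurrence, an admissible path can be extended in both directions to reach any vertex. In particular, every admissible path inside a bead lies in a complete visit.

Asymptotic notation below refers to an arbitrary sequence of necklaces whose levels $n$ tend to infinity.

\begin{lemma}\label{first}
Suppose that $B$ is the only bead of type $i$. Starting from time $0$, the first bead met by the path of $x^i$ is $B$, at some time $e_i\leq Kn$. Let $\Lambda_i\leq\infty$ be the number of edges which the path then follows before leaving $B$. Then $\Lambda_i/n\to\infty$. If $\Lambda_i<\infty$, then the next $b-1$ visits of $x^i$, one to each other bead, have length $o(\Lambda_i)$.
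\end{lemma}

\begin{proof}
The links have at most $Kn$ edges in total. Fix $M>2K$. By \eqref{avg}, for large $n$ the path of $x^i$ meets no bead other than $B$ up to time $Mn$. So it reaches $B$ by time $Kn$, and $\Lambda_i\geq(M-2K)n$. Since $M$ is arbitrary, $\Lambda_i/n\to\infty$.

Suppose that for some $\varepsilon>0$, along a subsequence, one of the next $b-1$ visits has length at least $\varepsilon\Lambda_i$. Take the first such visit; we may assume that its bead has a fixed type $i'\neq i$. It begins at a time $O(\Lambda_i)$. By \eqref{avg}, the word $w$ read along its first $\lceil\varepsilon\Lambda_i\rceil$ edges has $\bar f(w)\to\alpha_i$. But $w$ is a concatenation of $n$-letter words of average $\alpha_{i'}+o(1)$ and a remainder of length less than $n=o(|w|)$. Hence $\bar f(w)\to\alpha_{i'}$, a contradiction.
\end{proof}

For a simple necklace, relabel the $x^i$ so that the beads are $C_1,\dots,C_g$ in cyclic order, with $C_i$ of type $i$ and indices taken modulo $g$. We use the following notation:
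\begin{itemize}
\item $p_i$ is the length of $C_i$;
\item $\tau_i$ is the length of the link from $C_i$ to $C_{i+1}$, and $\tau=\min_i\tau_i$;
\item $\lambda_i$ is the least length of a complete visit to $C_i$.
\end{itemize}
We have $p_i,\tau_i\leq Kn$. By Lemma~\ref{first},
\begin{equation}\label{scales}
n=o(\Lambda_i)\quad\text{and}\quad\lambda_{i'}=o(\Lambda_i)\ \text{ for }i'\neq i,
\end{equation}
where both statements are regarded as true if $\Lambda_i=\infty$. If $x^i$ is periodic, then $\Lambda_i=\infty$ for large $n$.

\begin{proposition}\label{count}
For each simple necklace of large level $n$ there is $N>n$ such that either
\begin{equation}\label{gain}
c(N)-(g+1)N\geq c(n)-(g+1)n+\tau-2,
\end{equation}
or else $g=2$, the points $x^1,x^2$ are not both periodic, and $c(N)\geq(3-o(1))N$.
\end{proposition}

\begin{proof}
Call an admissible path \emph{forked} if it has two admissible extensions by one edge on the right. The necklace has at least $c(n)-1$ vertices, every admissible path has an admissible extension, and distinct paths are traced by distinct words. So
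\begin{equation}\label{forks}
c(n+L)\geq c(n)-1+\#\{\text{forked paths of length less than }L\}.
\end{equation}
Call the vertex where the outgoing link leaves $C_i$ the \emph{exit} of $C_i$. We exhibit two families of forked paths.

\emph{Family A.} Suppose that $C_i$ contains an admissible path of length at least $l+p_i$. Then the path of length $l$ in $C_i$ ending at the exit is forked. Indeed, the long path contains it followed by an edge of $C_i$, and a complete visit containing the long path ends with it.

\emph{Family B.} Suppose that $C_{i+1}$ has a complete visit longer than $\lambda_{i+1}$. Every complete visit to $C_{i+1}$ can be preceded by a complete visit to $C_i$ and the link. The last $\lambda_i+\tau_i$ edges before the visit to $C_{i+1}$ are then always the same. For $1\leq k\leq\lambda_i+\tau_i$, take the last $k$ of these edges, followed by the shortest visit to $C_{i+1}$. This path has length $k+\lambda_{i+1}$. It is forked, since the shortest visit now leaves $C_{i+1}$ and a longer one does not.

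All of these paths are distinct: those in Family B contain an edge of a link, and within each family a path is determined by its length and its last vertex. Put
\[L=1+\max_i(\lambda_i+\tau_i+\lambda_{i+1}).\]

Suppose first that $\Lambda_i\geq L+p_i$ for all $i$. Then Family A has $gL$ paths of length less than $L$, and Family B has
\[\sum_i(\lambda_i+\tau_i)\geq L-1+\tau\]
of them. So \eqref{forks} gives \eqref{gain} with $N=n+L$.

Otherwise, after a cyclic relabelling, $\Lambda_1<L+p_1$. In particular, $x^1$ is not periodic. By \eqref{scales}, $L+p_1\leq\lambda_1+o(\Lambda_1)$, so $\lambda_1\geq(1-o(1))\Lambda_1$. Using \eqref{scales} again,
\[n=o(\lambda_1),\qquad\lambda_i=o(\lambda_1)\quad\text{and}\quad\lambda_1=o(\Lambda_i)\qquad(i\neq1).\]
Put $L'=\lambda_1-p_1$ and $N=n+L'$. Family A has $gL'$ paths of length less than $L'$; for $C_1$, use the shortest visit as the long path. Family B with $i=1$ has $L'-1-\lambda_2$ such paths. If $g=2$, this gives $c(N)\geq(3-o(1))N$. If $g\geq3$, then Family B with $i=2$ provides $\lambda_2+\tau_2$ further paths, all of length $o(L')$. The total is then at least $(g+1)L'-1+\tau$, and \eqref{forks} gives \eqref{gain}.
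\end{proof}

Since $\Delta(n)\geq g$ for large $n$, one of the following cases holds.

\medskip
\textbf{Case (i):} $\Delta(n)\geq g+1$ for all large $n$, with strict inequality infinitely often.

\textbf{Case (ii):} $\Delta(n)=g$ for infinitely many $n$.

\textbf{Case (iii):} $\Delta(n)=g+1$ for all large $n$.
\medskip

In Case (i), $c(n)-(g+1)n\to\infty$ and there is nothing more to prove.

\subsubsection{Case (ii)}
If $n$ is large and $\Delta(n)=g$, then $G_n$ is a simple necklace by Lemmas~\ref{cycles} and~\ref{recognize}. To use \eqref{gain}, we need to know that $\tau$ is not much smaller than $n$.

\begin{lemma}\label{overlap}
There is a constant $R_0$ such that $\tau-n\geq-\max(D(n)/2,R_0)$ for all large $n$ with $\Delta(n)=g$.
\end{lemma}

\begin{proof}
Put $t_i=\tau_i-n$ and $t_i^+=\max(t_i,0)$. Counting the vertices of $G_n$ gives
\begin{equation}\label{vertices}
D(n)=\sum_ip_i+\sum_it_i-g .
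\end{equation}
Let $R\leq Kn$ be the largest of the numbers $p_i$, $e_i$ and $|t_i|$, and write $\psi=\psi(3R)$. Choose $R_0$ so that $T>(g+3)\psi(3T)+g$ for all $T\geq R_0$. If $R<R_0$ we are done, so assume that $R\geq R_0$. In particular, $\psi<R$.

Let $z^i$ be the periodic sequence spelled by $C_i$. Since $\Lambda_i\geq2R$ for large $n$, every subword of $z^i$ of length at most $R$ occurs in $x^i[0,3R)$.

The link from $C_i$ to $C_{i+1}$ spells a word of length $2n+t_i$. Its first $n$ letters occur in $z^i$, and its last $n$ letters occur in $z^{i+1}$. If $t_i<0$, these two subwords overlap in $-t_i$ letters. Hence $t_i\geq-\psi$.

If $e_{i+1}>t_i^+$, then $x^{i+1}$ starts on this link, at distance $\tau_i-e_{i+1}$ from $C_i$. Its first $e_{i+1}-t_i$ letters then occur in $z^i$. Hence $e_{i+1}\leq t_i^++\psi$ in all cases.

It follows that $R\leq\max_i\max(p_i,t_i^+)+\psi$. By \eqref{vertices},
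\[D(n)\geq(R-\psi)-g\psi-g\geq2\psi,\]
and so $t_i\geq-\psi\geq-D(n)/2$ for all $i$.
\end{proof}

By Lemma~\ref{overlap}, inequality \eqref{gain} implies
\[c(N)-(g+1)N\geq\min\bigl(D(n)/2,\ D(n)-R_0\bigr)-2 .\]
As $D$ is bounded below, either alternative in Proposition~\ref{count} yields (2). We have seen that $D(n)\to\infty$ follows. Under the hypothesis of (3) the second alternative is excluded, so the displayed inequality yields (3).

\subsubsection{Case (iii)}
Here $c(n)-(g+1)n$ is eventually constant, so (2) holds. We assume the hypothesis of (3) and derive a contradiction.

It suffices to find simple necklaces of arbitrarily large level. Indeed, the averages of adjacent vertices differ by $O(1/n)$, while the two ends of a link have averages near different $\alpha_i$. So $\tau\to\infty$, and \eqref{gain} is incompatible with $c(n)-(g+1)n$ being eventually constant.

\begin{lemma}\label{twovisits}
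For arbitrarily large $m$, there are a level $n$ and a cycle $C$ in $G_n$, spelling a periodic sequence $z$, with the following properties.
\begin{enumerate}
\item[(a)] $C$ has a complete visit of length $\lambda=m-n-1$ and a longer complete visit, which enter by the same edge and leave by the same edge.
\item[(b)] All $(m+1)$-letter subwords of $z$ lie in $\cL(X)$, and for some $i$ all $m$-letter subwords of $z$ are $i$-typical.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that some $x^i$ is eventually periodic to the right. Its limiting periodic orbit lies in $X$, and gives a cycle $C$ in $G_n$ for some fixed $n$. Since $X$ is infinite and recurrent, $C$ has arbitrarily long complete visits. Infinitely many lengths occur with the same entering and leaving edges. This gives (a) for infinitely many $m$, and (b) holds for all large $m$.

Now suppose that no $x^i$ is eventually periodic to the right, so that $g\geq3$. Take $n_0$ large. In $G_{n_0}$, the path of $x^1$ goes around a cycle between some times $e$ and $e+p\leq Kn_0$. Let $x^1[e,e+\ell)$ be the longest word of period $p$ starting at position $e$, and put $n=\ell-p\geq n_0$.

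In $G_n$, the path of $x^1$ goes around a cycle between times $e$ and $e+p$, and then takes an edge not on that cycle. Within $Kn$ further steps, it either returns to the cycle or closes a second cycle disjoint from it. We obtain one bead of type $1$ and excess one, or two beads of type $1$ and excess zero. Add the cycles $C_2,\dots,C_g$ of Lemma~\ref{cycles}. Since $\Delta(n)=g+1$, Lemma~\ref{recognize} shows that $G_n$ is a necklace.

Lemma~\ref{first} applies to $C_2$ and $C_3$, and $\Lambda_2,\Lambda_3$ are finite. By symmetry, assume that $\Lambda_2\leq\Lambda_3$. Then $x^2$ makes a complete visit to $C=C_3$ of length $\lambda=o(\Lambda_3)$, while $x^3$ shows that there is a longer one. A bead has only one entering edge and one leaving edge, so (a) holds with $m=n+\lambda+1=o(\Lambda_3)$. Finally, $x^3$ follows $z$ for $n+\Lambda_3\geq m+p_3$ letters, starting at position $e_3\leq Kn$. Here the length $p_3$ of $C_3$ is at most $Kn$, so (b) holds with $i=3$.
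\end{proof}

Take $m$ large as in Lemma~\ref{twovisits}, and let $w$ be the $(m-1)$-letter word spelled by the shorter visit. Let $a$ and $b$ be the letters which precede and follow $w$ in $z$. Let $a'\neq a$ and $b'\neq b$ be the letters which precede and follow $w$ in the shorter visit. Then
\[awb,\quad a'wb',\quad a'wb,\quad awb'\]
all lie in $\cL(X)$. The first occurs in $z$, the second comes from the shorter visit, and the last two come from the two ends of the longer visit.

The $m$-letter subwords of $z$ form a cycle of type $i$ in $G_m$, which contains $aw$ but not $a'w$. Take cycles of the other $g-1$ types from Lemma~\ref{cycles}. By comparing averages, they are disjoint from this cycle and from $a'w$. In the sum \eqref{excess} for $\Delta(m)=g+1$, each of the $g$ cycles contributes at least one, and so does $a'w$. Hence each contributes exactly one. So $aw$ and $a'w$ both have exactly the out-neighbours $wb$ and $wb'$.

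Identifying $aw$ with $a'w$ removes one vertex and two edges, and leaves the $g$ cycles intact. The resulting model has excess $g$, so it is a simple necklace of level $m$ by Lemma~\ref{recognize}. This gives the required contradiction and completes the proof of Theorem~\ref{generic}. \qed

\subsection{Proof of Proposition~\ref{counter}}
We use the alphabet $\{0,1,t,a,b\}$. Let $T_1=t$, $A_1=a$, $B_1=b$, and $J_k=0^{L_k}1^{L_k}$. Define
\begin{align*}
T_{k+1}&=(T_kJ_k)^{m_k}T_k,\\
A_{k+1}&=T_{k+1}E_kT_{k+1},&E_k&=J_kA_kJ_kA_kJ_k,\\
B_{k+1}&=(A_{k+1}F_k)^{M_k}A_{k+1},&F_k&=J_kB_kJ_k .
\end{align*}
Choose the parameters, all at least $2$, in the order $L_1,m_1,L_2,M_1,m_2,L_3,M_2,\dots$, growing so fast that
\[|A_k|=o(L_k),\qquad L_k=o(|B_k|),\qquad|B_k|=o(|T_{k+1}|).\]
Each of $T_k,A_k,B_k$ occurs twice in its successor. So the three sequences of words generate recurrent subshifts $Z\subsetneq Y\subsetneq X$, respectively. The subshift $Z$ contains $0^\infty$ and $1^\infty$, so it is infinite.

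Let $k$ be large and $N=2|T_{k+1}|$. Every $B_l$ with $l>k$ is a concatenation of copies of $T_{k+1}$, $A_{k+1}$ and $B_{k+1}$, separated by words $J_i$ with $L_i\geq N$. So every word of $\cL_N(X)$ occurs in one of
\[0^\infty1^\infty,\qquad1^\infty T_{k+1}0^\infty,\qquad1^\infty A_{k+1}0^\infty,\qquad1^\infty B_{k+1}0^\infty .\]
The first sequence has $N+1$ such words, and the second adds at most $1.5N$. A new word in the third must overlap $E_k$, which gives at most $N+|E_k|$ words. A new word in the fourth must overlap a copy of $F_k$. Since $|A_{k+1}|\geq N$, it then occurs in $A_{k+1}F_kA_{k+1}$, which gives at most $N+|F_k|$ words. Thus $c_X(N)\leq(4.5+o(1))N$.

It remains to find a third generic measure. Put $B_1'=b$ and
\[B'_{k+1}=B'_kJ_k(A_{k+1}F_k)^{M_k-1}A_{k+1}.\]
Then $B'_k$ is a suffix of $B_k$ of at least half its length, and is a prefix of $B'_{k+1}$. By compactness, there is $x\in X$ such that $x_0x_1\cdots$ begins with every $B_k'$.

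Let $|B'_k|\leq n\leq|B'_{k+1}|$. The word $x[0,n)$ consists of $B_k'$, then complete copies of $J_k,T_k,A_k,B_k$, and possibly one unfinished copy. The unfinished copy has length $o(n)$: the words $J_k,T_k,A_k$ have length $o(|B_k'|)$, and a copy of $B_k$ can begin only after a whole copy of $T_{k+1}$. In each of $T_k,A_k,B_k,B_k'$, all but a proportion $o(1)$ of the letters lie in copies of $J_{k-1}$. So all but $o(n)$ letters of $x[0,n)$ lie in complete copies of $J_{k-1}$ or $J_k$. Therefore $x$ is generic for $\frac12(\delta_{0^\infty}+\delta_{1^\infty})$. Together with $\delta_{0^\infty}$ and $\delta_{1^\infty}$, this gives three generic measures. \qed

\end{document}
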